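# Unbounded amplification of solitons by self-induced topological nonreciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of a parity-broken Ablowitz-Ladik lattice, weak solitons accelerate and amplify in the direction of a point-gap winding number. Here we prove this effect and find its law of motion, for every periodic nearest-neighbor lattice with focusing nonlinear hopping in which one explicit coefficient is nonzero. The acceleration is proportional to an imaginary flux whose sign is the winding number, and the world line approaches a cycloid. The gain is unbounded: there are arbitrarily weak solitons that grow to a fixed power, and an exact solution that emerges from the vacuum with power proportional to $|t|^{-1/3}$. Static solitons near the band edge exist only at the boundary selected by the winding number.

---

Unequal hopping to the left and to the right acts on a wave as an imaginary gauge field [1]. It opens point gaps with nonzero winding numbers [2] and makes wave packets accelerate without an external force. For a single linear band, the initial acceleration is proportional to the area enclosed by the complex spectrum [3]. With several bands this relation generally fails, and the spectrum need not even fix the direction of motion [4].

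Fittipaldi de Castro and Benalcazar found that a soliton can generate such nonreciprocity itself [5]. They simulated a two-band Ablowitz-Ladik (AL) lattice [6] with broken parity. At low power, their regime (III), solitons accelerated and amplified in the direction of the winding number of their mean-field (MF) Hamiltonian, and static solutions converged at only one boundary. These findings are numerical. They leave open the law of motion, the attainable gain, and whether the winding number must predict the direction.

In this Letter, we answer these questions for unit cells of any size. We control exact solutions while their power grows by an arbitrarily large factor. It follows that the vacuum is nonlinearly unstable, although the linear lattice is Hermitian. All proofs are in the Supplemental Material.

*Model.* We study square-summable solutions of

$$
\mathrm i\dot\Phi_n=-\sum_{j}\left(h_{nj}+|\Phi_n|^2f_{nj}\right)\Phi_j\equiv\sum_jH_{nj}(\Phi)\Phi_j,\qquad n\in\mathbb Z. \tag{1}
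$$

The matrices $h$ and $f$ are real, tridiagonal and periodic with period $p$, and $h$ is symmetric with $h_{n,n+1}=t_n>0$. The power is $\|\Phi\|^2=\sum_n|\Phi_n|^2$. The model of Ref. [5] has $p=2$, $h_{11}=-h_{22}=\Delta$, $f_{n,n\pm1}=1$ and $f_{nn}=0$. A nonzero $f_{nn}$ gives the Salerno model [7].

By the Perron-Frobenius theorem, $hu=Eu$ has a positive periodic solution, and $-E$ is the bottom of the linear spectrum. An overbar denotes the average over a unit cell. We normalize $\overline{u^2}=1$ and define

$$
\frac1D=\overline{\left(\frac1{t_nu_nu_{n+1}}\right)},\qquad
\sigma=\overline{u_n^3(fu)_n},\qquad
\beta=\overline{u_n^2\left(\frac{f_{n,n-1}}{t_{n-1}}-\frac{f_{n,n+1}}{t_n}\right)},\qquad
\alpha=\frac{8D^2\beta}{15\sigma}. \tag{2}
$$

Our only assumptions are $\sigma>0$ (focusing) and $\beta\ne0$. For the model of Ref. [5], $E=\sqrt{(t_1+t_2)^2+\Delta^2}$ and $u_{1,2}^2=1\pm\Delta/E$, so

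$$
D=\frac{2t_1t_2}{E},\qquad \sigma=\frac{2(t_1+t_2)}E,\qquad
\alpha=\frac{16\,t_1t_2\,\Delta\,(t_1-t_2)}{15E^2(t_1+t_2)}. \tag{3}
$$

In that model the assumptions hold whenever parity is broken.

*Solitons and their winding number.* We place the sites at positions $x_n$ with $x_{n+1}-x_n=D/(t_nu_nu_{n+1})$, so that $x_{n+p}=x_n+p$. The soliton profile with phase $\theta$, center $X$, inverse width $\eta$ and wave number $k$ is

$$
S_n=\sqrt{2D/\sigma}\;u_n\,\eta\,\operatorname{sech}[\eta(x_n-X)]\,e^{\mathrm ik(x_n-X)+\mathrm i\theta}. \tag{4}
$$

Its power is $4D\eta/\sigma+O(\eta^2)$.

A weak field $\Phi$ threads its own MF Hamiltonian with the imaginary flux

$$
\Gamma(\Phi)=\sum_n\ln\frac{1+f_{n,n-1}|\Phi_n|^2/t_{n-1}}{1+f_{n,n+1}|\Phi_n|^2/t_n}. \tag{5}
$$

If $\Gamma\neq0$, then on any sufficiently long ring around the field, $H(\Phi)$ has nontrivial point gaps. All of them have winding number $\nu=\operatorname{sgn}\Gamma$ (Sec. I).

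*Nonreciprocal effects.* The law of motion is

$$
\dot X=2Dk,\qquad \dot k=\alpha\eta^4,\qquad \dot\eta=5\alpha k\eta^3. \tag{6}
$$

We say that a solution of (1) *follows (6) with exponent* $\gamma$ on a time interval if there are locally Lipschitz functions $\theta,X,\eta,k$, with $|k|\le\eta\le\eta_*$, such that

$$
\begin{gathered}
\|\Phi-S\|\le C\eta^\gamma\|S\|,\\
\eta^2|\dot X-2Dk|+|\dot k-\alpha\eta^4|+|\dot\eta-5\alpha k\eta^3|\le C\eta^{4+\gamma}.
\end{gathered} \tag{7}
$$

**Theorem 1.** *There are constants $\eta_*,c,C,J>0$, depending only on the lattice, with the following properties. Let $S^0$ be any profile (4) with $k=0$ and $\eta=\eta_0\le\eta_*^2$.*

*(a) Every solution with $\|\Phi(0)-S^0\|\le\eta_0^{5/2}$ follows (6) with exponent $1/2$ up to a finite time at which $\eta=\eta_0^{1-c}$.*

*(b) There is a state $\tilde S^0$ with $\|\tilde S^0-S^0\|\le C\eta_0\|S^0\|$ such that every solution with $\|\Phi(0)-\tilde S^0\|\le\eta_0^J$ follows (6) with exponent $1$ up to a finite time at which $\eta=\eta_*$.*

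*(c) There is a solution that follows (6) with exponent $1$ for all $t\le0$ and satisfies*

$$
\|\Phi(t)\|^2\sim\frac{4D}{\sigma}\left(3\sqrt5\,|\alpha t|\right)^{-1/3},\qquad \frac k\eta\to\frac{\operatorname{sgn}\alpha}{\sqrt5}\qquad(t\to-\infty). \tag{8}
$$

*In all three cases $\Gamma=\beta\|\Phi\|^2[1+O(\eta^\gamma)]$ throughout, so that $\nu=\operatorname{sgn}\alpha$.*

The velocity $v=2Dk$ therefore obeys

$$
\dot v=\tfrac4{15}D^2\eta^3\,\Gamma\,[1+O(\eta^\gamma)]. \tag{9}
$$

The winding number fixes the direction of the acceleration for any number of bands, and the flux fixes its size.

By (a), plain sech pulses achieve arbitrarily large gain as $\eta_0\to0$. By (b), a small correction to the pulse makes the final power independent of the initial power, so $\Phi=0$ is Lyapunov unstable in $\ell^2$. The solution in (c) grows out of the vacuum with no seed. Its time reverse $\Phi^*(-t)$ travels against the winding and loses all of its power.

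Equations (6) conserve $\eta^2-5k^2$. For a soliton released from rest at $X_0$, they integrate to a cycloid:

$$
t=\frac{\vartheta+\sin\vartheta}{4\sqrt5\,|\alpha|\eta_0^3},\qquad
X-X_0=\frac{D(1-\cos\vartheta)}{10\,\alpha\eta_0^2},\qquad
\eta=\frac{\eta_0}{\cos(\vartheta/2)},\qquad 0\le\vartheta<\pi. \tag{10}
$$

The rescaled world lines in (a) and (b) converge to (10) as $\eta_0\to0$. The amplification takes a time $T[1+o(1)]$, where $T=\pi/(4\sqrt5\,|\alpha|\eta_0^3)$.

The same sign controls static solitons $\Phi=e^{-\mathrm i\omega t}\phi$ with $0\ne\phi\in\ell^2$. We call the open end of a semi-infinite chain *downstream* if it is a right end and $\alpha>0$, or a left end and $\alpha<0$. Otherwise we call it *upstream*.

**Theorem 2.** *There is $\delta>0$ such that, for $-E-\delta<\omega<-E$, no static soliton exists on the infinite chain or on a chain with an upstream end. A chain with a downstream end supports one at every such frequency, wherever the unit cell is cut. These solitons can be chosen with power tending to zero as $\omega\to-E$.*

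*Discussion.* For $t_1=1.35$, $t_2=0.65$, $\Delta=0.35$ and $\|\Phi\|=0.68$, Eqs. (3) and (4) give $\alpha\approx0.028$ and $\eta_0\approx0.26$. They predict motion to the right, a frequency $-E-D\eta_0^2\approx-2.09$, and $T\approx690$. The simulation in Ref. [5] shows motion to the right, $\omega=-2.09$, and an end of the smooth acceleration at $t\approx840$. This comparison is only indicative, since that power need not lie in the range of Theorem 1.

Broken parity alone does not give amplification. With AL nonlinearity and uniform $t_n$, the flux vanishes and $\sum_n\ln(1+|\Phi_n|^2/t_n)$ is conserved, however asymmetric the on-site energies are.

Nonreciprocal solitons [8], nonlinear skin modes [9] and the acceleration of nonlinear wave packets [10] have been analyzed in models with explicitly asymmetric couplings. Self-accelerating kinks are known in non-Hamiltonian discretizations [11]. The coefficients in (6) come from the solvability conditions of soliton perturbation theory [12]. The Raman frequency shift also has $\dot k\propto\eta^4$ [13], but it conserves power.

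Our proof builds on modulation theory [14], which has been applied to Hamiltonian lattices [15] and slowly varying media [16]. We also borrow harmonic coordinates [17], high-order approximate solutions [18], gauge weights [19], normal forms [20] and a compactness argument [21]. The main new step is the energy estimate of Sec. V, which holds on the time scale $\eta^{-3}$ although the non-Hermitian hopping has size $\eta^2$.

Our dynamical results concern the infinite lattice at low power. We do not compute $\eta_*$, $c$ or $J$, and we do not treat the pinned regimes (I) and (II) of Ref. [5]. Whether uncorrected sech pulses always reach $\eta_*$ remains open.

---

# Supplemental Material

In Sec. I we compute the winding number, and in Sec. II we bring the model to a standard form. Section III constructs a moving soliton to all orders in $\eta$, and Sec. IV studies the linearization about it. Section V gives the energy estimate. Sections VI and VII prove Theorems 1 and 2.

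## I. Winding number

Restrict $\Phi$ to $\mathcal N\ge3$ consecutive sites, with $\mathcal N$ a multiple of $p$, and close them into a ring. As in Ref. [5], multiply $H_{n+1,n}$ by $e^{\mathrm i\varphi/\mathcal N}$ and $H_{n,n+1}$ by $e^{-\mathrm i\varphi/\mathcal N}$. Let $\nu(z)$ be the winding of $\det(H_\varphi-z)$ over $0\le\varphi\le2\pi$.

Only the two permutations that go around the ring depend on $\varphi$. This gives the standard identity

$$
\det(H_\varphi-z)=P(z)-\Pi_Re^{\mathrm i\varphi}-\Pi_Le^{-\mathrm i\varphi},
$$

where $P$ is a polynomial of degree $\mathcal N$, $\Pi_R=\prod_n(-H_{n+1,n})$ and $\Pi_L=\prod_n(-H_{n,n+1})$. For weak fields both products are positive. The number $\ln(\Pi_R/\Pi_L)$ is the sum (5) over the ring, which tends to $\Gamma$ as the ring exhausts $\mathbb Z$.

The curve $\Pi_Re^{\mathrm i\varphi}+\Pi_Le^{-\mathrm i\varphi}$ is an ellipse with orientation $\operatorname{sgn}(\Pi_R-\Pi_L)$. Hence $\nu(z)=\operatorname{sgn}\Gamma$ on the nonempty open set where $P(z)$ is inside the ellipse, and $\nu(z)=0$ where it is outside.

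## II. Standard form of the model

Set $\Phi_n(t)=\sqrt{2D/\sigma}\,e^{\mathrm iEt}u_n\psi_n(Dt)$, and from now on write $t$ for $Dt$. Define

$$
m_n=u_n^2,\qquad \ell_n=x_{n+1}-x_n,\qquad \nabla\psi_n=\frac{\psi_{n+1}-\psi_n}{\ell_n},
$$

$$
s_n=\frac2\sigma u_n^3(fu)_n,\qquad
b_n^+=\frac{2D}{\sigma}\frac{u_n^2f_{n,n+1}}{t_n},\qquad
b_n^-=\frac{2D}{\sigma}\frac{u_n^2f_{n,n-1}}{t_{n-1}},\qquad b_n=b_n^+-b_n^-.
$$

Multiplying (1) by $u_n$ and using $hu=Eu$ gives exactly

$$
\mathrm i\dot\psi=\mathsf L\psi-N(\psi)-|\psi|^2\mathsf B\psi, \tag{S1}
$$

where

$$
m_n\mathsf L\psi_n=\nabla\psi_{n-1}-\nabla\psi_n,\qquad
m_nN(\psi)_n=s_n|\psi_n|^2\psi_n,\qquad
m_n\mathsf B\psi_n=b_n^+\nabla\psi_n-b_n^-\nabla\psi_{n-1}.
$$

The cell averages are $\overline m=\overline\ell=1$, $\overline s=2$ and $b\equiv\overline{b_n}=-2D\beta/\sigma$. In the new time unit, (6) has $D=1$ and $\alpha=-4b/15$. Reflecting the lattice reverses $b$, so in Secs. III–VI we take $\alpha>0$.

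The right side of (S1) is a continuous polynomial map on $\ell^2$. Solutions are therefore unique and persist while their norm is bounded.

We write $v\cdot w=\operatorname{Re}(v^*w)$ for complex numbers, and

$$
\langle v,w\rangle=\sum_nm_n\,v_n\cdot w_n,\qquad \|w\|^2=\langle w,w\rangle,\qquad \|w\|_\eta^2=\langle w,(\mathsf L+\eta^2)w\rangle .
$$

Summation by parts gives $\langle v,\mathsf Lw\rangle=\sum_n\ell_n\nabla v_n\cdot\nabla w_n$. We also use

$$
\mathsf Pw_n=\frac{w_{n+p}-w_{n-p}}{2\mathrm ip},\qquad \mathsf M=\eta^2+k^2-2k\mathsf P .
$$

Both operators are self-adjoint and commute with $\mathsf L$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the lattice.

## III. Moving solitons to all orders

Let $Q(y)=\operatorname{sech}y$, $\kappa=k/\eta$ and $y_n=\eta(x_n-X)$. For real $v$ and $w$, put

$$
\mathcal L(v+\mathrm iw)=L_+v+\mathrm iL_-w,\qquad L_+=-\partial_y^2+1-6Q^2,\qquad L_-=-\partial_y^2+1-2Q^2.
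$$

We use two facts from Ref. [14]:

1. The kernels of $L_+$ and $L_-$ are spanned by $Q'$ and $Q$, respectively.
2. If $v\perp Q,\,yQ$ and $w\perp Q',\,Q+yQ'$, then $\int(vL_+v+wL_-w)\gtrsim\|v\|_{H^1}^2+\|w\|_{H^1}^2$.

The essential spectrum of $L_\pm$ is $[1,\infty)$. These operators are thus invertible on the complements of their kernels, and the inverses preserve the Schwartz class.

**Lemma 1.** *There are real functions $g_1,g_2$ and Schwartz functions $F(y)$ and $W_n(y)=W_{n+p}(y)$, all smooth in $(\eta,\kappa)\in[0,1]\times[-1,1]$, with*

$$
F=e^{\mathrm i\kappa y}Q+O(\eta),\qquad g_1=5\alpha\kappa\eta+O(\eta^2),\qquad g_2=\alpha\eta+O(\eta^2),
$$

*and with the following property. Set*

$$
\Psi_n=\eta e^{\mathrm i\theta}\left[F(y_n)+\eta^2W_n(y_n)\right],\qquad
Z=(\eta^2+k^2)\partial_\theta+2k\partial_X+\eta^3(g_1\partial_\eta+g_2\partial_k). \tag{S2}
$$

*Then the residual $\rho=\mathrm iZ\Psi-\mathsf L\Psi+N(\Psi)+|\Psi|^2\mathsf B\Psi$ obeys $\|\rho\|\le C_j\eta^j$ for every $j$.*

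*Proof.* Let $U_n=F+\eta^2W_n$, viewed as a function of $(y,\eta,\kappa)$. The chain rule gives $Z\Psi=\eta^3e^{\mathrm i\theta}\mathcal TU$, with

$$
\mathcal T=\mathrm i(1+\kappa^2)-2\kappa\partial_y+g_1(1+y\partial_y+\eta\partial_\eta-\kappa\partial_\kappa)+g_2\partial_\kappa .
$$

Hence $m_n\rho_n=\eta^3e^{\mathrm i\theta}\mathcal R_n(y_n)$, where

$$
\mathcal R_n=\mathrm im_n\mathcal TU_n+s_n|U_n|^2U_n+\frac{d_n^+-d_n^-}{\eta}+\eta|U_n|^2(b_n^+d_n^+-b_n^-d_n^-),
$$

$$
d_n^+=\frac{U_{n+1}(y+\eta\ell_n)-U_n(y)}{\eta\ell_n},\qquad
d_n^-=\frac{U_n(y)-U_{n-1}(y-\eta\ell_{n-1})}{\eta\ell_{n-1}}.
$$

Taylor expansion gives $d_n^\pm=F'+O(\eta)$ and

$$
\frac{d_n^+-d_n^-}{\eta}=\frac{\ell_n+\ell_{n-1}}2F''-m_n\mathsf LW_n+\eta\left[\frac{\ell_n^2-\ell_{n-1}^2}{6}F'''+W'_{n+1}-W'_{n-1}\right]+O(\eta^2).
$$

Here $\mathsf L$ acts on the index of $W_n$ at fixed $y$. Both $m\mathsf LW$ and the bracket have zero cell average. Therefore

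$$
\overline{\mathcal R}=\mathrm i\mathcal TF+F''+2|F|^2F+\eta\,b\,|F|^2F'+O(\eta^2), \tag{S3}
$$

and $W$ enters only the last term.

Insert the formal series

$$
F=e^{\mathrm i\kappa y}\Big(Q+\sum_{j\ge1}\eta^jV_j\Big),\qquad W=\sum_{j\ge0}\eta^jW^{(j)},\qquad g_i=\sum_{j\ge1}\eta^jg_{i,j}.
$$

At order zero, (S3) vanishes because $Q''-Q+2Q^3=0$. At order $j\ge1$ it vanishes if

$$
\mathcal LV_j=\mathrm ig_{1,j}(Q+yQ')-g_{2,j}\,yQ+\Sigma_j,
$$

where $\Sigma_j$ is a Schwartz function determined by lower orders. Since $\int Q(Q+yQ')=1$ and $\int yQQ'=-1$, this equation is solvable with

$$
g_{1,j}=-\int Q\operatorname{Im}\Sigma_j,\qquad g_{2,j}=-\int Q'\operatorname{Re}\Sigma_j .
$$

We take $V_j$ orthogonal to the kernel of $\mathcal L$.

The order-$j$ part of $\mathcal R_n$ is then $-m_n\mathsf LW_n^{(j)}$ plus a known periodic sequence of zero average. The operator $m\mathsf L$ is invertible on such sequences, so we can choose $W^{(j)}$ to cancel it. This completes the induction.

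At first order, $\Sigma_1=bQ^2(Q'+\mathrm i\kappa Q)$. The integrals $\int Q^4=4/3$ and $\int Q^2Q'^2=4/15$ give

$$
g_{1,1}=-\tfrac43b\kappa=5\alpha\kappa,\qquad g_{2,1}=-\tfrac4{15}b=\alpha .
$$

By Borel's lemma there are smooth $F,W,g_1,g_2$ with these Taylor series in $\eta$. Then $\mathcal R$ is a smooth Schwartz-valued function of $(\eta,\kappa)$ that vanishes to all orders at $\eta=0$. ∎

We fix these functions from now on.

## IV. Linearization about the soliton

Let $(\partial_1,\dots,\partial_4)=(\partial_\theta,\eta^{-1}\partial_X,\eta\partial_\eta,\eta\partial_k)$ and $\Psi^a=\partial_a\Psi$. To leading order $\Psi^a_n=\eta e^{\mathrm i\theta+\mathrm i\kappa y_n}e_a(y_n)$, with

$$
e_1=\mathrm iQ,\qquad e_2=-Q'-\mathrm i\kappa Q,\qquad e_3=Q+yQ',\qquad e_4=\mathrm iyQ.
$$

Direct calculation gives

$$
\mathcal Le_1=\mathcal Le_2=0,\qquad \mathcal Le_3=2\mathrm ie_1,\qquad \mathcal Le_4=2\mathrm i(e_2+\kappa e_1),\qquad \det\Big(\int e_a\cdot\mathrm ie_{a'}\Big)=1. \tag{S4}
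$$

Write $\mathcal O(A)$ for a sequence bounded by a constant times $A/(1+y_n^2)$. Its norm is $\lesssim A\eta^{-1/2}$. Any $\Xi$ obtained from $\Psi$ by applying a bounded number of the $\partial_a$ has the same form as $\Psi$ in (S2). Thus

$$
\Xi=\mathcal O(\eta),\qquad
\nabla\Xi=-\partial_X\Xi+\mathcal O(\eta^3)=\mathcal O(\eta^2),\qquad
Z\Xi=\mathrm i\mathsf M\Xi+\mathcal O(\eta^4)=\mathcal O(\eta^3). \tag{S5}
$$

Define the symmetric real-linear operator $\mathcal H=\mathsf L+\mathsf M-N'(\Psi)$.

**Lemma 2.** *For small $\eta$ and $|\kappa|\le1$, the matrix $\eta^{-1}\langle\Psi^a,\mathrm i\Psi^{a'}\rangle$ and its inverse are uniformly bounded. If*

$$
\langle w,\mathrm i\Psi^a\rangle=0,\qquad a=1,\dots,4, \tag{S6}
$$

*then $\langle w,\mathcal Hw\rangle\asymp\|w\|_\eta^2$ and $|\langle\mathcal Hw,\Psi^a\rangle|\lesssim\eta^{5/2}\|w\|_\eta$.*

*Proof.* Let $\hat w$ be the piecewise linear function with $\hat w(y_n)=e^{-\mathrm i\theta}w_n/\eta$, and let $\tilde w=e^{-\mathrm i\kappa y}\hat w$. We compare each term of $\mathcal H$ with its continuum version.

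- The kinetic term is exact: $\langle v,\mathsf Lw\rangle=\eta^3\int\hat v'\cdot\hat w'$.
- For a fixed periodic sequence $c_n$, comparison on each cell gives $|\eta\sum_nc_n\phi(y_n)-\overline c\int\phi|\lesssim\eta\|\phi'\|_{L^1}$. This handles the on-site terms.
- Writing $w_{n+p}-w_{n-p}$ as an integral gives $\langle v,\mathsf Pw\rangle=\eta^2\int v^\sharp\cdot(-\mathrm i\hat w')$. Here $v^\sharp(y)$ is a mean of $\hat v$ over $2p$ consecutive nodes around $y$, with weights $m_n/2p$ that sum to one. Hence $\|v^\sharp-\hat v\|_{L^2}\lesssim\eta\|\hat v'\|_{L^2}$.

It follows that $\|w\|_\eta^2\asymp\eta^3\|\tilde w\|_{H^1}^2$. Also, up to errors $O(\eta)\|\tilde v\|_{H^1}\|\tilde w\|_{H^1}$,

$$
\eta^{-1}\langle v,w\rangle=\int\tilde v\cdot\tilde w,\qquad \eta^{-3}\langle v,\mathcal Hw\rangle=\int\tilde v\cdot\mathcal L\tilde w .
$$

Since $\|\tilde\Psi^a-e_a\|_{H^1}\lesssim\eta$, the determinant in (S4) gives the first claim.

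Condition (S6) gives $|\int\tilde w\cdot\mathrm ie_a|\lesssim\eta\|\tilde w\|_{H^1}$. Up to this small error, these are the four orthogonality conditions of fact 2, which proves coercivity. Finally, each $\mathcal Le_a$ is a combination of the $\mathrm ie_{a'}$ by (S4). Thus $|\langle\mathcal Hw,\Psi^a\rangle|\lesssim\eta^4\|\tilde w\|_{H^1}\lesssim\eta^{5/2}\|w\|_\eta$. ∎

Suppose that $\psi(0)$ is at $\|\cdot\|_{\eta_0}$-distance $\delta_0\lesssim\eta_0^{5/2}$ from a state $\Psi$ with $\eta=\eta_0$ and $k=0$. Apply the inverse function theorem to $\eta_0^{-1}\langle\psi-\Psi,\mathrm i\Psi^a\rangle$ in the coordinates $(\theta,\eta_0X,\eta/\eta_0,k/\eta_0)$. Its constants are uniform by (S5) and Lemma 2. Changing these coordinates by $O(\eta_0^{-3/2}\delta_0)$, we obtain

$$
\psi=\Psi+w,\qquad \|w(0)\|_\eta\lesssim\delta_0,
$$

with $w$ satisfying (S6). This decomposition continues, with parameters that are $C^1$ in time, as long as $|\kappa|<1$, $\eta$ is small and $\|w\|_\eta\le\eta^2$.

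## V. Energy estimate

Let $J\ge3$, and take $\eta_*$ so small that $\|\rho\|\le\eta^{J+3}$ for $\eta\le\eta_*$. In this section we assume

$$
\varepsilon\equiv\|w\|_\eta+\eta^J\le\eta^{9/4},\qquad |\kappa|<1,\qquad \eta\le\eta_* . \tag{S7}
$$

The residual enters only through $\|\rho\|\le\eta^3\varepsilon$. Consequently, **no constant in this section depends on $J$ or $\eta_*$.**

### A. Motion of the parameters

We have $\dot\Psi=Z\Psi+\Lambda$, where $\Lambda=\sum_a\lambda_a\Psi^a$ and

$$
\lambda=\Big(\dot\theta-\eta^2-k^2,\ \ \eta(\dot X-2k),\ \ \frac{\dot\eta-\eta^3g_1}{\eta},\ \ \frac{\dot k-\eta^3g_2}{\eta}\Big).
$$

Define

$$
N_1=N(\psi)-N(\Psi),\qquad N_2=N_1-N'(\Psi)w,\qquad Y=\mathsf Lw-N_1,
$$

$$
R=|\psi|^2\mathsf Bw+(|\psi|^2-|\Psi|^2)\mathsf B\Psi+\rho .
$$

Then

$$
\dot w=-\mathrm iY+\mathrm iR-\Lambda,\qquad Y+\mathsf Mw=\mathcal Hw-N_2. \tag{S8}
$$

Using (S5), (S7), $\|w\|_\infty^2\lesssim\|w\|\|\nabla w\|$ and $\|\nabla w\|_\infty\lesssim\|\nabla w\|$, we find

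$$
\begin{gathered}
\eta\|w\|+\eta^{1/2}\|w\|_\infty+\|\nabla w\|+\|\mathsf Lw\|\lesssim\varepsilon,\\
\|\psi\|_\infty\lesssim\eta,\qquad \|\nabla\psi\|_\infty\lesssim\eta^2,\qquad \|\psi\|_\eta\lesssim\eta^{3/2},\\
\|\mathsf Mw\|+\|N_1\|\lesssim\eta\varepsilon,\qquad \|N_2\|_{\ell^1}\lesssim\varepsilon^2/\eta,\qquad \|R\|\lesssim\eta^2\varepsilon .
\end{gathered} \tag{S9}
$$

Differentiating (S6) and using (S5) and (S8) gives

$$
\langle\Lambda,\mathrm i\Psi^a\rangle=\langle-\mathcal Hw+N_2+R,\Psi^a\rangle+O\big(\eta^{-1/2}\varepsilon(\eta^3+|\lambda|)\big).
$$

By Lemma 2 we can solve for $\lambda$ and absorb the last $|\lambda|$. The result is

$$
\eta|\lambda|\lesssim\eta^{5/2}\varepsilon+\varepsilon^2\lesssim\eta^2\varepsilon . \tag{S10}
$$

In particular,

$$
\begin{gathered}
\Lambda=\mathcal O(\eta^2\varepsilon),\qquad \nabla\Lambda=\mathcal O(\eta^3\varepsilon),\qquad \dot\Psi=\mathrm i\mathsf M\Psi+\mathcal O(\eta^4),\\
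\|\dot w+\mathrm i\mathsf Lw\|\lesssim\eta\varepsilon,\qquad |\dot\eta|+|\dot k|\lesssim\eta^4 .
\end{gathered} \tag{S11}
$$

### B. Modified energy

The term $R$ contributes $O(\eta^2\varepsilon^2)$ to the time derivative of the usual energy of $w$. This is too large by one power of $\eta$, and we remove it with two corrections.

Let $\chi$ be a real periodic solution of $m_n\mathsf L\chi_n=b_n-bm_n$. It exists because the right side has zero average. Put

$$
\mu_n=b\sum_{j\le n}m_j|\psi_j|^2-(\nabla\chi_n)|\psi_n|^2,\qquad
\zeta=-(|\psi|^2-|\Psi|^2)\,\partial_X\Psi .
$$

The weight $1+\mu_n$ undoes the imaginary gauge field to leading order. It satisfies

$$
|\mu_n|\lesssim\eta,\qquad \mu_n-\mu_{n-1}=b_n|\psi_n|^2+O(\eta^3),\qquad |\dot\mu_n|\lesssim\eta^3. \tag{S12}
$$

The first two bounds follow from (S9). For the third, (S1) gives

$$
m_n\partial_t|\psi_n|^2=I_{n-1}-I_n-2m_n|\psi_n|^2\operatorname{Im}(\psi_n^*\mathsf B\psi_n),\qquad I_n=2\operatorname{Im}(\psi_n^*\nabla\psi_n).
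$$

The currents $I_n$ are $O(\eta^3)$ and telescope in the sum, while the last term has $\ell^1$ norm $O(\eta^4)$.

Next, $|\psi|^2-|\Psi|^2=(\psi+\Psi)\cdot w$ has time derivative $2\psi\cdot\dot w+2w\cdot\dot\Psi$. Hence

$$
\|\zeta\|\lesssim\eta^2\|w\|_\eta,\qquad \|\nabla\zeta\|+\|\dot\zeta\|\lesssim\eta^3\varepsilon. \tag{S13}
$$

By (S5), $\mathsf B\Psi=-(b+\mathsf L\chi)\partial_X\Psi+\mathcal O(\eta^3)$. Also $\|\mathsf L(\chi\zeta)-(\mathsf L\chi)\zeta\|\lesssim\|\nabla\zeta\|$. Together these give

$$
\big\|R-|\psi|^2\mathsf Bw-b\zeta-\mathsf L(\chi\zeta)\big\|\lesssim\eta^3\varepsilon. \tag{S14}
$$

We now define

$$
G_n=\frac{s_n}{4}\left(|\Psi_n+w_n|^4-|\Psi_n|^4-4|\Psi_n|^2\,\Psi_n\cdot w_n\right),
$$

$$
\mathcal E=\sum_n(1+\mu_n)\left(\tfrac12\ell_n|\nabla w_n|^2-G_n\right),\qquad
\mathcal F=\mathcal E+\tfrac12\langle w,\mathsf Mw\rangle-\langle\mathsf Lw,\chi\zeta\rangle .
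$$

As a function of $(\Psi_n,w_n)$, $G_n$ has the differential

$$
\mathrm dG_n=m_n(N_1\cdot\mathrm dw+N_2\cdot\mathrm d\Psi)_n. \tag{S15}
$$

**Lemma 3.** *Under (S7), $\mathcal F\asymp\|w\|_\eta^2$ and $|\dot{\mathcal F}|\lesssim\eta^3\varepsilon^2$.*

*Proof.* By (S9), (S12) and (S13), $\mathcal F=\frac12\langle w,\mathcal Hw\rangle+O(\eta^{1/2})\|w\|_\eta^2$. Lemma 2 gives the first claim.

Write $\simeq$ for equality up to $O(\eta^3\varepsilon^2)$. Summation by parts, (S15) and the bound on $\dot\mu$ give

$$
\dot{\mathcal E}\simeq\langle(1+\mu)Y,\dot w\rangle-\sum_n(\mu_n-\mu_{n-1})\nabla w_{n-1}\cdot\dot w_n-\langle(1+\mu)N_2,\dot\Psi\rangle .
$$

Insert (S8) in the first term and treat its three parts in turn.

- The part $-\mathrm iY$ contributes zero, because $\mu$ is real.
- The part $\mathrm iR$ contributes $\simeq\langle\mathsf Lw,\mathrm iR\rangle$, because $\|(1+\mu)Y-\mathsf Lw\|\lesssim\eta\varepsilon$.
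- The part $-\Lambda$ contributes $\simeq-\langle Y,\Lambda\rangle$, because $|\langle Y,\mu\Lambda\rangle|\lesssim\varepsilon\|\mu\Lambda\|_\eta\lesssim\eta^{7/2}\varepsilon^2$.

Using (S11) and (S12) in the other two terms, we obtain

$$
\dot{\mathcal E}\simeq\langle\mathsf Lw,\mathrm iR\rangle-\Theta-\langle Y,\Lambda\rangle-\langle N_2,\mathrm i\mathsf M\Psi\rangle,\qquad
\Theta=\sum_nb_n|\psi_n|^2\,\nabla w_{n-1}\cdot(-\mathrm i\mathsf Lw_n). \tag{S16}
$$

We evaluate $\langle\mathsf Lw,\mathrm iR\rangle$ with (S14). The identity $m_n\mathsf Bw_n=b_n\nabla w_{n-1}-b_n^+m_n\mathsf Lw_n$ shows that

$$
\langle\mathsf Lw,\mathrm i|\psi|^2\mathsf Bw\rangle=\Theta,
$$

so this term cancels in (S16). The next term obeys $|\langle\mathsf Lw,\mathrm ib\zeta\rangle|\lesssim\|\nabla w\|\|\nabla\zeta\|\lesssim\eta^3\varepsilon^2$. For the last one, (S11) and (S13) give

$$
\langle\mathsf Lw,\mathrm i\mathsf L(\chi\zeta)\rangle\simeq\langle\dot w,\mathsf L(\chi\zeta)\rangle\simeq\frac{\mathrm d}{\mathrm dt}\langle\mathsf Lw,\chi\zeta\rangle .
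$$

This cancels against the last term of $\mathcal F$.

Since $\mathsf M$ and $\mathsf L$ are self-adjoint and commute, $\langle\mathsf Mw,\mathrm i\mathsf Lw\rangle=0$. With (S8), (S9) and (S11), this yields

$$
\frac{\mathrm d}{\mathrm dt}\tfrac12\langle w,\mathsf Mw\rangle\simeq-\langle N_1,\mathrm i\mathsf Mw\rangle-\langle\mathsf Mw,\Lambda\rangle .
$$

Adding the contributions,

$$
\dot{\mathcal F}\simeq-\langle\mathcal Hw-N_2,\Lambda\rangle-\big[\langle N_1,\mathrm i\mathsf Mw\rangle+\langle N_2,\mathrm i\mathsf M\Psi\rangle\big].
$$

The first term is $\lesssim|\lambda|(\eta^{5/2}\varepsilon+\varepsilon^2)\lesssim\eta^3\varepsilon^2$, by Lemma 2 and (S10).

By (S15), the bracket is the derivative of $\sum_nG_n$ along $(\mathrm i\mathsf M\Psi,\mathrm i\mathsf Mw)$. The part $\eta^2+k^2$ of $\mathsf M$ generates a common phase rotation and contributes zero. With $z_n=(\Psi_n,w_n)$, the remaining part is

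$$
-\frac kp\sum_n\mathrm dG_n[z_{n+p}-z_{n-p}].
$$

Since $s_{n\pm p}=s_n$, Taylor's formula replaces $\mathrm dG_n[z_{n\pm p}-z_n]$ by $G_{n\pm p}-G_n$, which sums to zero. The function $G_n$ is a homogeneous quartic that is at least quadratic in $w_n$. The Taylor remainders therefore sum to at most a constant times

$$
\eta^2\|\nabla w\|^2+\eta^3\|w\|\|\nabla w\|+\eta^4\|w\|^2\lesssim\eta^2\varepsilon^2 .
$$

The factor $|k|\le\eta$ completes the proof. ∎

## VI. Long-time evolution

Start from the data described at the end of Sec. IV, and consider the maximal time interval on which (S7) holds. There, Lemma 1 and (S10) give (7) with $\gamma=1/2$. If $\varepsilon\lesssim\eta^{5/2}$, they give (7) with $\gamma=1$. Expanding (5),

$$
\Gamma=-\sum_nb_n|\psi_n|^2+O(\eta^3)=-2b\eta\,[1+O(\eta^\gamma)].
$$

Since $-2b=4D\beta/\sigma$ in the original units, this is the last statement of Theorem 1. It remains to show that (S7) holds long enough.

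Introduce the slow time $\tau$ by $\mathrm d\tau=\alpha\eta^3\mathrm dt$ and $\tau(0)=0$. Then

$$
\frac{\mathrm d\ln\eta}{\mathrm d\tau}=5\kappa+O(\eta^\gamma),\qquad
\frac{\mathrm d\kappa}{\mathrm d\tau}=1-5\kappa^2+O(\eta^\gamma), \tag{S17}
$$

with $\kappa(0)=O(\eta_0)$ and $\eta(0)=\eta_0+O(\eta_0^2)$. For small $\eta_*$, both error terms are below $1/10$. Thus $\kappa$ increases at a rate above $1/3$ when $|\kappa|\le1/3$, and decreases at $\kappa=1/2$. It stays in $[-1/3,1/2]$ and is at least $1/3$ for $\tau\ge2$. Consequently

$$
\eta(\tau')\lesssim e^{-(\tau-\tau')}\eta(\tau),\qquad 0\le\tau'\le\tau . \tag{S18}
$$

Lemma 3 gives

$$
\left|\frac{\mathrm d\mathcal F}{\mathrm d\tau}\right|\le2K(\mathcal F+\eta^{2J})
$$

with a constant $K\ge1$ that is independent of $J$. We now choose $J=K+3$, and after that $\eta_*$. By Gronwall's inequality,

$$
\mathcal F(\tau)\le e^{2K\tau}\mathcal F(0)+2K\int_0^\tau e^{2K(\tau-\tau')}\eta(\tau')^{2J}\,\mathrm d\tau'.
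$$

Since $J>K$, (S18) turns this into

$$
\varepsilon\lesssim(\eta/\eta_0)^K\delta_0+\eta^J, \tag{S19}
$$

with a constant independent of $\eta_0$ and $\eta_*$.

*Part (a).* The plain sech profile differs from $\Psi$ by $O(\eta_0^{5/2})$ in $\|\cdot\|_{\eta_0}$, and $\|\cdot\|_{\eta_0}\lesssim\|\cdot\|$. So $\delta_0\lesssim\eta_0^{5/2}$. Put $c=1/(8K)$. While $\eta\le\eta_0^{1-c}$, (S18) and (S19) give

$$
\varepsilon\lesssim\eta_0^{19/8}+\eta^J\lesssim\eta^{19/8}.
$$

For small $\eta_*$ this strictly improves (S7), so (S7) cannot fail first. By (S18), $\eta$ reaches $\eta_0^{1-c}$ in finite time.

*Part (b).* Take $\tilde S^0_n=\sqrt{2D/\sigma}\,u_n\Psi_n$, with the parameters of $S^0$. Then $\delta_0\lesssim\eta_0^J$, and (S19) gives $\varepsilon\lesssim\eta^J$. Hence (S7) holds, with $\gamma=1$, until $\eta=\eta_*$.

*The cycloid.* As $\eta_0\to0$, the errors in (S17) tend to zero on bounded intervals of $\tau$, and the final value of $\tau$ tends to infinity. So $\kappa$, $\eta/\eta_0$, $\eta_0^3t$ and $\eta_0^2(X-X_0)$ converge on such intervals to their values for (6), which give (10). By (S18), the last two quantities change by only $O(e^{-2\tau})$ after slow time $\tau$. This proves the convergence of the whole world line and of the total time.

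*Part (c).* Take solutions from (b) with $\eta_0\to0$. Shift time so that $\eta$ first reaches $\eta_*$ at $t=0$; the starting times then tend to $-\infty$. Translate by unit cells and rotate the phase so that $X(0)$ and $\theta(0)$ are bounded.

The amplitudes $\psi_n$ and the four parameters are uniformly Lipschitz. The bound $|\dot\eta|\lesssim\eta^4$ keeps $\eta$ away from zero on bounded time intervals. By the Arzelà-Ascoli theorem, a subsequence converges for each $n$, locally uniformly on $t\le0$. The limit solves (S1) and is bounded in $\ell^2$. It satisfies the first line of (7) by Fatou's lemma, and the second by passing to the limit in its integrated form.

By (7), $\mathrm d(\eta^2-5k^2)/\mathrm d\tau=O(\eta^3)$. With (S18), this gives $|\eta^2-5k^2|\lesssim\eta_0^2+\eta^3$ along the sequence. Since $\kappa\ge-1/3$, the limit has $\kappa=1/\sqrt5+O(\eta)$. Therefore

$$
\dot\eta=\sqrt5\,\alpha\eta^4[1+O(\eta)]\qquad(t\le0).
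$$

It follows that $\eta\to0$ and $\eta^{-3}\sim3\sqrt5\,\alpha|t|$ as $t\to-\infty$. This is (8), and Theorem 1 is proved. ∎

## VII. Static solitons and the skin effect

In this section we orient the lattice so that $b>0$, which makes a left end downstream. An open end is the condition $\psi_{n_0}=0$ at the first missing site $n_0$.

Write $\omega=-E-D\eta^2$, $\psi_n=\eta e^{\mathrm i\eta^2t}q_n$ and $r_n=\nabla q_{n-1}/\eta$. Equation (S1) becomes

$$
\begin{aligned}
(1+\eta^2b_n^+|q_n|^2)\,r_{n+1}&=(1+\eta^2b_n^-|q_n|^2)\,r_n+\eta(m_n-s_n|q_n|^2)q_n,\\
q_{n+1}&=q_n+\eta\ell_nr_{n+1}.
\end{aligned} \tag{S20}
$$

### A. A Lyapunov function

For real $\xi=(q,r)$, let $\mathsf T$ advance (S20) by one cell, starting from site $n_0$ (any site for the infinite chain). On bounded sets and for small $\eta$, this map is smooth and odd. Its Taylor coefficients in $\eta$ are polynomials, and

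$$
\mathsf T\xi=\xi+\eta p\,\mathbf v_0+O(\eta^2|\xi|),\qquad \mathbf v_0=(r,\ q-2q^3).
$$

The field $\mathbf v_0$ has the Hamiltonian $H_0=\frac12(r^2-q^2+q^4)$.

Matching the next order defines an odd polynomial field $\mathbf v_1$ such that $\mathsf T$ is the time-$\eta p$ flow of $\mathbf v_0+\eta\mathbf v_1$, up to $O(\eta^3|\xi|)$. By (S20), the Jacobian of $\mathsf T$ is $1-\eta^2pbq^2+O(\eta^3)$. Hence $\operatorname{div}\mathbf v_1=-bq^2$, and

$$
\mathbf v_1=(\partial_rH_1,\ -\partial_qH_1-bq^2r)
$$

for an even polynomial $H_1$ with $H_1(0)=0$. Along the flow, $H_0+\eta H_1$ changes at the rate $-\eta bq^2r^2+O(\eta^2|\xi|^2)$.

The polynomial $H_2=2q^3r-qr$ changes along $\mathbf v_0$ at the rate $10q^2r^2-|\xi|^2-8q^2H_0$. Set $\mathcal I=H_0+\eta(H_1+bH_2/10)$. On the region $H_0\le1$, to which we restrict from now on,

$$
\mathcal I(\mathsf T\xi)-\mathcal I(\xi)=-\frac{\eta^2pb}{10}\left(|\xi|^2+8q^2H_0\right)+O(\eta^3|\xi|^2).
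$$

For small $\eta$ there is thus $c_1>0$, independent of $\eta$, such that

$$
\mathcal I(\mathsf T\xi)\le\mathcal I(\xi)-c_1\eta^2|\xi|^2\qquad\text{if }H_0(\xi)\ge-\tfrac1{16}. \tag{S21}
$$

Since $\mathsf T$ moves points by $O(\eta)$, we have in the whole region

$$
\mathcal I(\mathsf T\xi)\le\max\{\mathcal I(\xi),-\tfrac1{32}\}. \tag{S22}
$$

In particular, the set $\mathcal I\le1/2$ is forward invariant.

Where $\mathcal I<0$, we have $|r|<2|q|$, so one step changes $q$ by only $O(\eta|q|)$. An orbit that enters this set therefore stays in it, and the sign of its $q$ no longer changes.

### B. Bulk and upstream end

Let a nonzero solution be square summable as $n\to-\infty$. Its current satisfies

$$
(1+b_n^+|\psi_n|^2)I_n=(1+b_n^-|\psi_n|^2)I_{n-1}.
$$

Far to the left, the products of these factors converge to nonzero limits, and $I_n\to0$. So $I_n=0$ there, and the tail is real after a phase rotation. Equation (S20) then determines a real solution uniquely, for as long as the orbit stays in the region above.

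Let $\xi_j$ be its nonzero orbit under $\mathsf T$. We have $\mathcal I(\xi_j)\to0$ as $j\to-\infty$, so (S21) gives $\mathcal I(\xi_j)<0$ far to the left. By (S22), from then on $\mathcal I$ stays below a negative constant. The orbit can neither tend to the origin nor meet the line $q=0$, on which $\mathcal I\ge0$. This excludes static solitons on the infinite chain and on a chain with a right end.

### C. Downstream end

Fix $r_*\in(0,1/2]$ and consider the orbits $\xi_j=(q^{(j)},r^{(j)})=\mathsf T^j(0,r)$ for $0<r\le r_*$. Define two sets of initial slopes $r$:

- $\mathcal A$ contains those whose orbit reaches $\mathcal I<0$, with $q^{(j)}>0$ for all $j\ge1$ up to and including that step.
- $\mathcal B$ contains those for which some $q^{(j)}<0$.

Both sets are open in $(0,r_*]$, and they are disjoint by Sec. VII A.

For small $\eta$ we have $r_*\in\mathcal B$. Indeed, on bounded intervals of $\eta j$ the iterates converge to the trajectory of $\mathbf v_0$ through $(0,r_*)$. That trajectory has $H_0>0$ and enters $q<0$.

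All sufficiently small $r$ belong to $\mathcal A$. As long as $\mathcal I\ge0$, (S21) bounds the partial sums of $|\xi_j|^2$ by $r^2/(c_1\eta^2)$. For $r\ll\eta$ the orbit thus remains near the origin, where (S20) keeps $r_n$ positive and $q_n$ increasing. The bound on the sums cannot then hold forever, so $\mathcal I$ becomes negative while $q>0$.

By connectedness, some $r$ lies in neither set. Its orbit has $q^{(j)}\ge0$ for all $j$, and it never hits the origin because $|\mathsf T\xi-\xi|\lesssim\eta|\xi|$. If $q^{(j)}=0$ for some $j\ge1$, then $q^{(j\pm1)}=\pm\eta p\,r^{(j)}[1+O(\eta)]$ would have opposite signs. So $q^{(j)}>0$ for all $j\ge1$.

Since $r\notin\mathcal A$, it follows that $\mathcal I\ge0$ along the entire orbit. Summing (S21) gives

$$
\|\psi\|^2\lesssim\eta^2\sum_{j\ge0}|\xi_j|^2\lesssim r_*^2 .
$$

This is a static soliton on the chain $n>n_0$. As $r_*$ is arbitrary, its power can be made to tend to zero with $\eta$. There are only $p$ ways to cut the cell, so one $\delta$ serves for all of them. Theorem 2 is proved. ∎
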